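\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\an}[1]{\langle #1 \rangle}

\begin{document}

\title{Discrete wave turbulence for the Benjamin-Bona-Mahony equation: the phase of the correlations by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of de Suzzoni's theorem on the correlations between a solution of the BBM equation and its Gaussian initial datum. It uses no series expansion, no trees and no invariant measure. It also shows that the original statement needs a correction at the lowest frequencies, which we compute.
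\end{abstract}

\section{Introduction}

Wave turbulence describes how the statistics of a weakly nonlinear wave evolve from a random initial state. We work with the Benjamin-Bona-Mahony (BBM) equation
\begin{equation}\label{BBM}
\partial_t u + Wu + \varepsilon W(u^2)=0,\qquad W=(1-\partial_x^2)^{-1}\partial_x,
\end{equation}
on the torus $L\T=\R/2\pi L\Z$, and with the correlation between a Fourier mode at time $0$ and the same mode at time $t\varepsilon^{-2}$.

The outcome depends on how the limits $L\to\infty$ and $\varepsilon\to0$ are taken. For Schr\"odinger equations in the kinetic regime, Lukkarinen and Spohn \cite{LS} proved the decay of time correlations at equilibrium on a lattice, and Deng and Hani \cite{DH} derived the wave kinetic equation. In the discrete regime, where $\varepsilon$ goes to $0$ first, exact resonances take over; see \cite{dSST,Za} for recent work on their role.

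For BBM in the discrete regime, de Suzzoni \cite{dS} found that the correlation turns with an explicit phase. Her proof is the only one we know of. It expands the solution over ordered binary trees, identifies two families of cancellations, and resums the remaining terms. It then iterates in time by means of the $H^1$ norm or of the invariant measure of \cite{dSinv}. Here we obtain the phase directly from the differential equation of one Fourier coefficient.

\subsection{Framework and result}

We keep the setting of \cite{dS}. The symbol of $W$ is $i\omega(\xi)$, where $\omega(\xi)=\xi/(1+\xi^2)$. Denote by $\Psi_{\varepsilon,L}$ the flow of \eqref{BBM} and by $S(t)=e^{-tW}$ the linear flow. The frequencies range over $\Lambda=\frac1L\Z\setminus\{0\}$. We call $L\geq1$ \emph{admissible} if the number $L^2$ is not algebraic of degree at most $2$.

Fix an even function $\varphi:\R\to\R$ satisfying one of the following assumptions:
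\begin{itemize}
\item[(H1)] $\an{\xi}\varphi$ is square integrable, and $\varphi$ and $\varphi'$ are bounded;
\item[(H2)] $\varphi(\xi)=\an{\xi}^{-1}$.
\end{itemize}
The initial datum is
\[
\varphi_L(x)=\sum_{\xi\in\Lambda} g_{L\xi}\,\varphi(\xi)\frac{e^{i\xi x}}{\sqrt{2\pi L}},
\]
where the $g_n$, $n\geq1$, are independent standard complex Gaussians ($\E|g_n|^2=1$) and $g_{-n}=\bar g_n$. The correlation, with the linear oscillation removed, is\footnote{In \cite[Theorem 1.1]{dS} the linear flow is printed as $S(t)$; Lemma 5.1 there shows that $S(t\varepsilon^{-2})$ is meant. Likewise, ``degree less than $2$'' includes degree $2$, since the equation excluded in \cite[Subsection 3.4]{dS} is quadratic in $L^2$.}
\[
n_{\varepsilon,L}(t,\xi)=\E\Big(\overline{\widehat{S(t\varepsilon^{-2})\varphi_L}(\xi)}\;\widehat{\Psi_{\varepsilon,L}(t\varepsilon^{-2})\varphi_L}(\xi)\Big).
\]
Finally, put $q(\xi,\eta)=3+\frac12\big(\xi^2+\eta^2+(\xi-\eta)^2\big)=3+\xi^2-\xi\eta+\eta^2$ and
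\[
\Phi(\xi)=\frac2\pi\int_\R\frac{(1+\eta^2)\varphi(\eta)^2}{q(\xi,\eta)q(\xi,-\eta)}\,d\eta,
\qquad
\beta_L(\xi)=\frac{\varphi(\xi)^2}{3\pi L\xi}.
\]

\begin{theorem}\label{th:main}
There is a constant $C=C(\varphi)$ with the following property. For every admissible $L$ and every $t\in\R$, there is a function $f_{L,t}:(0,\infty)\to[0,\infty)$, tending to $0$ at $0$, such that for all $\xi\in\Lambda$ and $\varepsilon>0$,
\begin{equation}\label{main}
\Big|n_{\varepsilon,L}(t,\xi)-\frac{e^{it\xi\Phi(\xi)}\varphi(\xi)^2}{(1+it\beta_L(\xi))^2}\Big|
\leq C\,\frac{|t|+t^2}{L}\,\varphi(\xi)^2+f_{L,t}(\varepsilon)|\varphi(\xi)|.
\end{equation}
Under {\rm (H2)}, $\Phi(\xi)=\dfrac1{(3+\xi^2)\sqrt{3(1+\xi^2/4)}}$.
\end{theorem}

Theorem 1.1 of \cite{dS} asserts, with the same quantifiers, that
\begin{equation}\label{printed}
\big|n_{\varepsilon,L}(t,\xi)-e^{it\xi\Phi(\xi)}\varphi(\xi)^2\big|
\leq \frac{e^{C(1+|t|)}}{L}\varphi(\xi)^2+f_{L,t}(\varepsilon)|\varphi(\xi)|.
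\end{equation}
This is not true uniformly down to $\xi=1/L$ unless $\varphi(0)=0$. The next statement recovers \eqref{printed} and says where it fails.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(i)] If $\varphi(0)=0$, then \eqref{printed} holds for all $\xi\in\Lambda$. For any $\varphi$ and any $\delta>0$, it holds for all $\xi\in\Lambda$ with $|\xi|\geq\delta$, with $C=C(\varphi,\delta)$.
\item[(ii)] Let $L_k\to\infty$ be admissible and let $\xi_k\in\frac1{L_k}\Z\setminus\{0\}$ tend to $\xi$. Suppose that $L_k|\xi_k|\to\infty$, which is automatic if $\xi\ne0$. Then
\[
\lim_{k\to\infty}\lim_{\varepsilon\to0}n_{\varepsilon,L_k}(t,\xi_k)=e^{it\xi\Phi(\xi)}\varphi(\xi)^2.
\]
\item[(iii)] Along admissible $L$,
\[
\lim_{L\to\infty}\lim_{\varepsilon\to0}n_{\varepsilon,L}(t,1/L)=\varphi(0)^2\Big(1+\frac{it\varphi(0)^2}{3\pi}\Big)^{-2}.
\]
Hence, if $\varphi(0)\neq0$ and $t\ne0$, no constant $C$ makes \eqref{printed} true at $\xi=1/L$ for all admissible $L$.
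\end{enumerate}
\end{corollary}

\begin{remark}
The factor $(1+it\beta_L)^{-2}$ comes from the interaction of the mode $\xi$ with itself. The resonant sum in \cite[Subsection 3.4]{dS} keeps the term $\eta=\xi$, which passes through the absent zero mode, and counts the term $\eta=-\xi$ twice. Each of these terms has size $1/(L|\xi|)$ for small $\xi$.

Stokes' classical expansion gives an independent check, which we do not use below. Insert $u=\alpha\cos\xi(x-ct)+\alpha_2\cos2\xi(x-ct)+\dots$ in \eqref{BBM}. To leading order, $\alpha_2=\varepsilon\alpha^2(1+\xi^2)/(6\xi^2)$ and $\xi c-\omega(\xi)=\varepsilon^2\alpha^2/(6\xi)$. Since $\alpha^2=2|\hat u(\xi)|^2/(\pi L)$, this frequency shift is $\varepsilon^2|\hat u(\xi)|^2/(3\pi L\xi)$, in agreement with $\beta_L$.
\end{remark}

\begin{remark}
Under (H1), \cite[Subsection 4.2]{dS} uses the conservation of the $H^1$ norm. But (H1) does not imply $\varphi_L\in H^1$: take for $\varphi$ a sum of tents of slopes $\pm1$ and heights $n^{-6/5}$, centred at $\pm n/L$, for $n$ large. We therefore work in $H^{2/5}$, which covers (H1) and (H2) at once.
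\end{remark}

The proof rests on one observation. After a quadratic change of unknown and an averaging in time, each Fourier coefficient solves $v_\xi'=i\theta_\xi v_\xi$, where $\theta_\xi$ is real and depends only on the moduli $|v_\eta|$. The moduli are therefore constant, and so is $\theta_\xi$. This replaces the analysis of trees. A deterministic bound, polynomial in the size of the datum, then allows us to take expectations by dominated convergence, and the limiting expectation is an explicit product.

The tools are classical. The change of unknown is a normal form in the sense of Shatah \cite{Sh}. It is the one in \cite[Section 2]{dS} without the frequency cut-off, and we use it as in the differentiation by parts of Babin, Ilyin and Titi \cite{BIT}. A partial Birkhoff normal form of order four for BBM appears in \cite[Section 9]{Yu}. For resonant averaging in wave turbulence see Kuksin and Maiocchi \cite{KM}; avoiding small divisors by truncation is familiar from Schochet \cite{Sc}. Our bound on the solution combines the Hamiltonian with the high-low splitting of Bona and Tzvetkov \cite{BT} (see \cite{Ro} for the torus and \cite{Fo} for a recent refinement). No result of these papers is assumed.

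Section \ref{sec:NF} contains the averaging argument and Section \ref{sec:est} the bound on the solution. In Section \ref{sec:proof} we take expectations.

\subsection{Notations}

\begin{notation}[Fourier coefficients]
We write $\hat u(\xi)=(2\pi L)^{-1/2}\int_{L\T}ue^{-i\xi x}dx$ and $\an{\xi}=(1+\xi^2)^{1/2}$. Every frequency in a sum belongs to $\Lambda$, and $\ell^2=\ell^2(\Lambda)$.
\end{notation}

\begin{notation}[Spaces]
$H^s$ is the space of real functions of mean zero on $L\T$ such that $\|u\|_{H^s}^2=\sum\an{\xi}^{2s}|\hat u(\xi)|^2$ is finite. The Lebesgue norms are $\|\cdot\|_p$.
\end{notation}

Since $\omega\in\ell^2$, we have $\|W(uv)\|_2\leq C(L)\|u\|_2\|v\|_2$. Thus \eqref{BBM} is an ordinary differential equation in $H^0$ with a smooth vector field. It has unique maximal solutions, which depend continuously on the datum.

\section{Normal forms}\label{sec:NF}

Let $L$ be admissible, and let $u$ solve \eqref{BBM} with $u(0)=a\in H^0$. We set
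\[
v_\xi(t)=e^{it\omega(\xi)/\varepsilon^2}\,\hat u(t\varepsilon^{-2},\xi),\qquad v=(v_\xi)_{\xi\in\Lambda},
\]
so that $v(0)=\hat a$ and $v_{-\xi}=\bar v_\xi$.

\begin{definition}
For $\xi,\eta\in\Lambda$ and $b\in\ell^2$, let
\[
K(\xi,\eta)=\frac1{\omega(\eta)q(\xi,\eta)},\qquad
\theta_\xi(b)=\frac{1}{\pi L}\Big(K(\xi,-\xi)|b_\xi|^2+2\sum_{\eta\neq\pm\xi}K(\xi,\eta)|b_\eta|^2\Big).
\]
\end{definition}

For fixed $\xi$ we have $K(\xi,\eta)=O(1/|\eta|)$, so $K(\xi,\cdot)\in\ell^2$.

\begin{proposition}\label{prop:av}
Fix $a\in H^0$ and $T>0$. Assume that $u$ exists for $|t|\leq T\varepsilon^{-2}$ and is bounded there in $H^0$, uniformly in $\varepsilon\in(0,1]$. Then for every $\xi\in\Lambda$ and $|t|\leq T$,
\[
\lim_{\varepsilon\to0}v_\xi(t)=e^{it\theta_\xi(\hat a)}\hat a(\xi).
\]
\end{proposition}

We first locate the resonances. Write
\[
\Delta(\xi_1,\xi_2,\xi_3)=\omega(\xi_1+\xi_2+\xi_3)-\omega(\xi_1)-\omega(\xi_2)-\omega(\xi_3),
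\qquad \Delta(\xi_1,\xi_2)=\Delta(\xi_1,\xi_2,0).
\]

\begin{lemma}\label{lem:res}
We have
\begin{equation}\label{three}
\Delta(\eta,\xi-\eta)=-\omega(\xi)\omega(\eta)\omega(\xi-\eta)q(\xi,\eta).
\end{equation}
If $\xi_1,\xi_2,\xi_3\in\Lambda$, then $\Delta(\xi_1,\xi_2,\xi_3)=0$ if and only if $(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_3+\xi_1)=0$.
\end{lemma}

\begin{proof}
For real $\xi_1,\xi_2,\xi_3$ with sum $\xi$, put
\[
d=(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_3+\xi_1),\quad p=\tfrac12(\xi^2+\xi_1^2+\xi_2^2+\xi_3^2),\quad m=\xi\xi_1\xi_2\xi_3.
\]
Then $P(X):=(X+\xi)\prod_j(X-\xi_j)=X^4-pX^2+dX-m$. Since $\operatorname{Re}\frac1{i-x}=-\omega(x)$ for real $x$,
\[
\Delta(\xi_1,\xi_2,\xi_3)=\operatorname{Re}\frac{P'(i)}{P(i)}
=\operatorname{Re}\frac{d-i(4+2p)}{1+p-m+id}
=-\frac{d\,(3+p+m)}{\an{\xi}^2\an{\xi_1}^2\an{\xi_2}^2\an{\xi_3}^2}.
\]
Taking $\xi_3=0$ gives \eqref{three}. If the $\xi_j$ lie in $\Lambda$, then $2L^4(3+p+m)=6L^4+kL^2+k'$ with integers $k,k'$. This is not zero because $L$ is admissible.
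\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:av}]
The symbols $O$ and $o$ refer to $\varepsilon\to0$ and are uniform in $|t|\le T$. They may depend on $L$, $T$, $a$, $\xi$ and the assumed bound. Equation \eqref{BBM} reads
\begin{equation}\label{eqv}
v_\xi'=-\frac{i\omega(\xi)}{\varepsilon\sqrt{2\pi L}}\sum_{\xi_1+\xi_2=\xi}e^{it\Delta(\xi_1,\xi_2)/\varepsilon^2}v_{\xi_1}v_{\xi_2}.
\end{equation}
We have $\|v\|_{\ell^2}=O(1)$ by assumption, and so $\|v'\|_{\ell^2}=O(\varepsilon^{-1})$ by Cauchy-Schwarz. Fix $\xi\in\Lambda$.

\emph{Step 1: the quadratic terms.} For $\eta\in\Lambda\setminus\{\xi\}$, the number $\Delta(\eta,\xi-\eta)$ is not zero by \eqref{three}, and it tends to $\omega(\xi)\neq0$ as $|\eta|\to\infty$. It is therefore bounded, and bounded away from zero. Hence
\[
N=\frac{\omega(\xi)}{\sqrt{2\pi L}}\sum_{\eta\ne\xi}\frac{e^{it\Delta(\eta,\xi-\eta)/\varepsilon^2}}{\Delta(\eta,\xi-\eta)}\,v_\eta v_{\xi-\eta}
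\]
is $O(1)$ and can be differentiated term by term. In $\varepsilon N'$, the derivative of the exponential gives $-v_\xi'$. The other two terms are equal by the symmetry $\eta\leftrightarrow\xi-\eta$. Using \eqref{eqv} for $v'_{\xi-\eta}$ and then \eqref{three}, we obtain
\begin{equation}\label{cubic}
(v_\xi+\varepsilon N)'=\frac{i}{\pi L}\sum_{\eta\ne\xi}K(\xi,\eta)\,v_\eta\sum_{\xi_2+\xi_3=\xi-\eta}e^{it\Delta(\eta,\xi_2,\xi_3)/\varepsilon^2}v_{\xi_2}v_{\xi_3}.
\end{equation}

\emph{Step 2: the cubic terms.} In \eqref{cubic} we have $\xi_2+\xi_3\neq0$. By Lemma \ref{lem:res}, the phase vanishes exactly when $(\xi_2,\xi_3)$ is $(\xi,-\eta)$ or $(-\eta,\xi)$. These two pairs coincide only for $\eta=-\xi$. So \eqref{cubic} becomes
\[
(v_\xi+\varepsilon N)'=i\theta_\xi(v)v_\xi+\frac{i}{\pi L}\sum_{\eta\ne\xi}K(\xi,\eta)R_\eta,
\]
where $R_\eta$ is $v_\eta$ times the part of the inner sum with nonzero phase.

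Fix $\eta\neq\xi$. As $|\xi_2|\to\infty$, the phase $\Delta(\eta,\xi_2,\xi-\eta-\xi_2)$ tends to
\[
\omega(\xi)-\omega(\eta)=\frac{(\xi-\eta)(1-\xi\eta)}{\an{\xi}^2\an{\eta}^2}.
\]
This is not zero, since $\xi\eta=1$ would make $L^2$ an integer. Hence the phases in $R_\eta$ are bounded away from zero. One integration by parts and Cauchy-Schwarz give
\[
\Big|\int_0^tR_\eta\Big|\leq C_\eta\,\varepsilon^2\sup_{[-T,T]}\big(\|v\|_{\ell^2}^3+\|v\|_{\ell^2}^2\|v'\|_{\ell^2}\big)\leq C'_\eta\,\varepsilon.
\]
Moreover $|R_\eta|\leq|v_\eta|\,\|v\|_{\ell^2}^2$, so $\sum_{|\eta|>M}|K(\xi,\eta)R_\eta|\leq O(1)\|K(\xi,\cdot)\|_{\ell^2(|\eta|>M)}$. Letting $\varepsilon\to0$ and then $M\to\infty$, we find $\int_0^t\sum_\eta K(\xi,\eta)R_\eta=o(1)$. Therefore
\[
v_\xi=w+o(1),\qquad\text{where}\quad w(t)=\hat a(\xi)+i\int_0^t\theta_\xi(v)v_\xi.
\]

\emph{Step 3: the rotation.} The function $\theta_\xi(v)$ is real and $O(1)$. Thus $w'=i\theta_\xi(v)w+o(1)$ and $(|w|^2)'=o(1)$, which gives $|v_\xi|^2=|\hat a(\xi)|^2+o(1)$. This holds at every frequency. Since $K(\xi,\eta)\to0$ as $|\eta|\to\infty$ and $\|v\|_{\ell^2}=O(1)$, it follows that $\theta_\xi(v)=\theta_\xi(\hat a)+o(1)$. Hence $(e^{-it\theta_\xi(\hat a)}w)'=o(1)$, and we integrate.
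\end{proof}

\section{Estimate on the solution}\label{sec:est}

\begin{proposition}\label{prop:bound}
Let $L\geq1$, $a\in H^{2/5}$ and $A=1+\|a\|_{H^{2/5}}$. The solution $u$ of \eqref{BBM} with datum $a$ is global. For every $T>0$ there is $C(L,T)$ such that
\[
\|u(t)\|_2\leq C(L,T)(1+\varepsilon)^{15}A^{15}\qquad\text{for all }\varepsilon>0\text{ and }|t|\leq T\varepsilon^{-2}.
\]
Moreover, $\|u(t)\|_2\to\|a\|_2$ as $\varepsilon\to0$, uniformly in $|t|\leq T\varepsilon^{-2}$.
\end{proposition}

\begin{proof}
Implicit constants depend only on $L$ and $T$. We may assume $\varepsilon\leq1$, because $\varepsilon u$ solves \eqref{BBM} with parameter $1$ and datum $\varepsilon a$.

Let $b$ be the projection of $a$ on the frequencies $\an{\xi}>(A/\varepsilon)^{5/2}$, and let $h=S(t)b$. The linear flow preserves Sobolev norms and $H^{2/5}$ embeds in $L^4(L\T)$, so
\[
\|h\|_2\leq\varepsilon,\qquad\|h\|_4\lesssim A,\qquad\|a-b\|_{H^1}\leq A^{5/2}\varepsilon^{-3/2}.
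\]
Write $u=h+r$, where $\partial_tr=-W\big(r+\varepsilon(r+h)^2\big)$ and $r(0)=a-b$. As $W$ gains one derivative, this is an ordinary differential equation in $H^1$. Using $\int r\,\partial_xr=\int r^2\partial_xr=0$ and $\|r\|_\infty\lesssim\|r\|_{H^1}$, we get
\[
\Big|\frac12\frac{d}{dt}\|r\|_{H^1}^2\Big|=\varepsilon\Big|\int(2rh+h^2)\,\partial_xr\Big|
\lesssim\varepsilon^2\|r\|_{H^1}^2+\varepsilon A^2\|r\|_{H^1}\lesssim\varepsilon^2\|r\|_{H^1}^2+A^4.
\]
By Gronwall's lemma, $r$ is global and
\begin{equation}\label{rough}
\|r(t)\|_{H^1}\lesssim A^{5/2}\varepsilon^{-3/2}\qquad\text{for }|t|\leq T\varepsilon^{-2}.
\end{equation}

We remove the loss in $\varepsilon$ with the Hamiltonian. Since $u\in C^1(\R;L^4(L\T))$ and $W$ is skew-adjoint,
\[
\frac{d}{dt}\int\Big(\frac{u^2}2+\frac{\varepsilon u^3}3\Big)=-\int(u+\varepsilon u^2)\,W(u+\varepsilon u^2)=0.
\]
Together with $\|r\|_3^3\leq\|r\|_2^2\|r\|_\infty\lesssim\|r\|_2^{5/2}\|r\|_{H^1}^{1/2}$ and \eqref{rough}, this gives
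\[
\big|\|u\|_2^2-\|a\|_2^2\big|\lesssim\varepsilon\big(\|a\|_3^3+\|h\|_3^3+\|r\|_3^3\big)\lesssim\varepsilon A^3+\varepsilon^{1/4}A^{5/4}\|r\|_2^{5/2}.
\]
If $\|u\|_2\leq2A$ then $\|r\|_2\leq3A$. So there is $C_1=C_1(L,T)$ such that, for $|t|\leq T\varepsilon^{-2}$,
\begin{equation}\label{boot}
\|u(t)\|_2\leq2A\quad\Longrightarrow\quad\big|\|u(t)\|_2^2-\|a\|_2^2\big|\leq C_1\varepsilon^{1/4}A^4.
\end{equation}
Suppose $C_1\varepsilon^{1/4}A^2\leq1$. Then \eqref{boot} improves $\|u\|_2\le2A$ to $\|u\|_2\leq\sqrt2A$. By continuity, both sides of \eqref{boot} hold on the whole interval, which proves the bound in this case and also the last assertion. Otherwise $\varepsilon^{-1}\lesssim A^8$, and \eqref{rough} gives $\|u\|_2\lesssim A^{5/2+12}\leq A^{15}$.
\end{proof}

\begin{corollary}\label{cor:det}
Let $L$ be admissible, $a\in H^{2/5}$ and $t\in\R$. Then
\[
D_\varepsilon(t,a):=\Big(\sum_\xi\big|v_\xi(t)-e^{it\theta_\xi(\hat a)}\hat a(\xi)\big|^2\Big)^{1/2}\longrightarrow0\qquad\text{as }\varepsilon\to0.
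\]
\end{corollary}

\begin{proof}
By Propositions \ref{prop:av} and \ref{prop:bound}, each coordinate of $v(t)$ converges, and $\|v(t)\|_{\ell^2}$ tends to $\|a\|_2$, which is the norm of the limit. In $\ell^2$ this implies convergence in norm.
\end{proof}

\section{Proof of the result}\label{sec:proof}

For $\psi\in W^{1,1}(0,\infty)$, comparing $\psi$ on each interval $[\eta-\frac1L,\eta]$ with $\psi(\eta)$ gives
\begin{equation}\label{riemann}
\Big|\frac1L\sum_{\eta>0}\psi(\eta)-\int_0^\infty\psi\Big|\leq\frac1L\int_0^\infty|\psi'|.
\end{equation}

\begin{lemma}\label{lem:mom}
All the moments of $\|\varphi_L\|_{H^{2/5}}$ are finite.
\end{lemma}

\begin{proof}
By Minkowski's inequality, it is enough that $\sum\an{\xi}^{4/5}\varphi(\xi)^2<\infty$. This is clear under (H2). Under (H1), the function $\psi=\an{\xi}^2|\varphi|^3$ satisfies $|\psi|+|\psi'|\leq C\an{\xi}^2\varphi^2$, so $\sum\psi(\xi)<\infty$ by \eqref{riemann}. Comparing $|\varphi|$ with $\an{\xi}^{-6/5}$, we see that $\an{\xi}^{4/5}\varphi^2\leq\psi+\an{\xi}^{-8/5}$.
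\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{The limit in $\varepsilon$.} Define $f_{L,t}(\varepsilon)=\big(\E\,D_\varepsilon(t,\varphi_L)^2\big)^{1/2}$. By Proposition \ref{prop:bound},
\[
D_\varepsilon(t,\varphi_L)\leq C(L,t)(1+\varepsilon)^{15}\big(1+\|\varphi_L\|_{H^{2/5}}\big)^{15}.
\]
So $f_{L,t}$ is finite by Lemma \ref{lem:mom}, and it tends to $0$ at $0$ by Corollary \ref{cor:det} and dominated convergence. We have $n_{\varepsilon,L}(t,\xi)=\E\big(\overline{\hat\varphi_L(\xi)}\,v_\xi(t)\big)$, where $v$ corresponds to the datum $\varphi_L$. Cauchy-Schwarz then gives, for all $\xi\in\Lambda$,
\begin{equation}\label{limit}
\Big|n_{\varepsilon,L}(t,\xi)-\varphi(\xi)^2\,\E\big(|g_{L\xi}|^2e^{it\theta_\xi(\hat\varphi_L)}\big)\Big|\leq f_{L,t}(\varepsilon)|\varphi(\xi)|.
\end{equation}

\emph{The expectation.} From the definition of $K$,
\[
K(\xi,-\xi)=-\frac1{3\xi},\qquad
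\frac{K(\xi,\eta)+K(\xi,-\eta)}{2}=F(\xi,\eta):=\frac{\xi(1+\eta^2)}{q(\xi,\eta)q(\xi,-\eta)}.
\]
Set $G(\eta)=\frac4\pi F(\xi,\eta)\varphi(\eta)^2$, so that $\int_0^\infty G=\xi\Phi(\xi)$. Grouping $\eta$ with $-\eta$, we find
\[
\theta_\xi(\hat\varphi_L)=-\beta_L(\xi)|g_{L\xi}|^2+\frac1L\sum_{0<\eta\neq|\xi|}G(\eta)|g_{L\eta}|^2.
\]
The $|g_n|^2$, $n\ge1$, are independent exponential variables of mean $1$. For real $x$ we thus have $\E e^{ix|g_n|^2}=(1-ix)^{-1}$ and $\E\big(|g_n|^2e^{ix|g_n|^2}\big)=(1-ix)^{-2}$. Hence
\begin{equation}\label{product}
\E\big(|g_{L\xi}|^2e^{it\theta_\xi(\hat\varphi_L)}\big)=\frac{\Pi}{(1+it\beta_L(\xi))^{2}},
\qquad
\Pi=\prod_{0<\eta\neq|\xi|}\Big(1-\frac{itG(\eta)}L\Big)^{-1}.
\end{equation}

\emph{The limit in $L$.} Since $q(\xi,\pm\eta)\geq3+\frac12(\xi^2+\eta^2)\geq|\xi|+2|\eta|$, we have $|F|\leq2$ and, by logarithmic differentiation, $|\partial_\eta F|\leq3|F|$. Under (H1) or (H2), $\varphi$ is bounded and $\varphi^2+|\varphi\varphi'|$ is integrable; under (H1), note that $\varphi$ is integrable by Cauchy-Schwarz. Therefore
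\[
\sup|G|+\int_0^\infty\big(|G|+|G'|\big)\leq C(\varphi)\qquad\text{uniformly in }\xi.
\]
For real $x$, the numbers $(1-ix)^{-1}$ and $e^{ix}$ have modulus at most $1$ and differ by at most $|e^{-ix}-1+ix|\leq x^2/2$. We replace the factors of $\Pi$ by exponentials one at a time, and apply \eqref{riemann} to $G^2$ and to $G$:
\[
\big|\Pi-e^{it\xi\Phi(\xi)}\big|\leq\frac{t^2}{2L^2}\sum_{\eta>0}G(\eta)^2+|t|\,\Big|\frac1L\sum_{0<\eta\neq|\xi|}G(\eta)-\int_0^\infty G\Big|\leq C(\varphi)\frac{t^2+|t|}{L}.
\]
With \eqref{limit} and \eqref{product}, this proves \eqref{main}.

Finally, $q(\xi,\pm\eta)=(\eta\mp\xi/2)^2+\rho^2$ with $\rho=\sqrt{3(1+\xi^2/4)}$. Under (H2), the integral defining $\Phi$ is thus a convolution of two Cauchy kernels, and
\[
\Phi(\xi)=\frac2\pi\cdot\frac{2\pi}{\rho\,(\xi^2+4\rho^2)}=\frac1{\rho\,(3+\xi^2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
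We have
\[
\big|(1+it\beta_L(\xi))^{-2}-1\big|\leq2|t\beta_L(\xi)|\leq\frac{|t|}{L}\,\frac{\varphi(\xi)^2}{|\xi|}.
\]
So \eqref{main} implies \eqref{printed} on any set where $\varphi(\xi)^2/|\xi|$ is bounded. This is the case on $\{|\xi|\geq\delta\}$, and on $\R\setminus\{0\}$ when $\varphi(0)=0$, because $\varphi$ is bounded and Lipschitz. This proves (i).

The inner limits in (ii) and (iii) exist by \eqref{limit}, and $\Phi$ is continuous by dominated convergence. The two formulas then follow from \eqref{main}, since $\beta_{L_k}(\xi_k)\to0$ and $\beta_L(1/L)\to\varphi(0)^2/(3\pi)$. If \eqref{printed} held at $\xi=1/L$, the limit in (iii) would be $\varphi(0)^2$, which it is not when $t\varphi(0)\neq0$.
\end{proof}

\end{document}
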